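\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\mathrm{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mf}{\mathcal{M}_F(E)}
\newcommand{\mh}{\mathcal{M}^h_F(E)}
\newcommand{\tm}{\widetilde m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf A short proof of the strong law of large numbers for
supercritical superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Ren and Yang used spine and skeleton decompositions to prove a strong law
of large numbers for supercritical superprocesses with symmetric Hunt spatial
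motion and a general branching mechanism. We give a short proof of their theorem
directly from the log-Laplace equation. It requires only a square integrable
ground state and an $L\log L$ condition. The other hypotheses of the original
theorem can therefore be dropped. These include the spectral gap, the strong law
for the skeleton along lattice times, and the continuity condition on the
$h$-transformed semigroup.
\end{abstract}

\section{Introduction}

The local mass of a supercritical superprocess is expected to grow at the rate
given by the principal eigenvalue of its mean semigroup, and to spread out
according to the ground state. For superdiffusions, weak forms of this statement
were obtained in \cite{ET,EW}. Almost sure convergence was proved in
\cite{CRW,CRSZ} under second moment conditions. Liu, Ren and Song \cite{LRS}
proved it under an $L\log L$ condition for superdiffusions with an intrinsically
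ultracontractive mean semigroup, by means of a stochastic integral
representation. Eckhoff, Kyprianou and Winkel \cite{EKW} deduced it, under a
$p$-th moment condition, from the strong law for the skeleton, a branching
particle system embedded in the superdiffusion. Chen, Ren and Yang \cite{CRY}
carried the skeleton method over to symmetric Hunt processes and to an $L\log L$
condition. Their theorem assumes a spectral gap, and it takes the strong law for
the skeleton along lattice times as a hypothesis. Later, Palau and Yang \cite{PY}
avoided the skeleton and allowed non-local branching. They use stochastic
integrals, and assume a bounded ground state, a $p$-th moment and uniform
convergence of the $h$-transformed transition density. For branching particle
systems, Bansaye, Berah and Cloez \cite{BBC} obtained an $L\log L$ strong law from
a rate of convergence of the mean semigroup in a weighted total variation norm.

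The purpose of this paper is to give a short proof of the main theorem of
\cite{CRY}, under fewer hypotheses. We use no decomposition of the superprocess,
no Kuznetsov measure, no stochastic integral and no estimate of its moments beyond
the formula for the mean.

Here is the idea. Let $Y_t$ be the superprocess weighted by the ground state $h$
and normalized so that its total mass is a martingale. Since the total mass
converges, it is enough to bound $\la\phi,Y_t\ra$ from below for continuous
$\phi\ge0$, and lower tails are exactly what a Laplace transform controls. The
log-Laplace equation provides an exponential supermartingale, started at time $s$,
whose parameter may be taken exponentially large in $s$. One application of the
maximal inequality then shows that, throughout a short time interval beginning at
$2s$, the mass $\la\phi,Y_t\ra$ is essentially at least $\la P^h_sg,Y_s\ra$. Here
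$P^h_s$ is the semigroup of the $h$-transformed motion $\xi$, and $g$ is close to
$\phi$. The reason for comparing the times $s$ and $2s$ is that, by symmetry,
$P^h_sg(\xi_s)$ is a \emph{reverse martingale} when $\xi$ is stationary. It
therefore converges almost surely, however slowly the semigroup mixes. Lattice
times and continuous time do not have to be treated separately.

Several ingredients are borrowed. The reduction to a lower bound, and the device
of counting only mass that stays in a given region during a short time interval,
go back to Asmussen and Hering \cite{AH}; the former is also used in
\cite{EKW,CRY}. The reverse martingale in Lemma \ref{L:rota} is Rota's
\cite{Rota}. Lemma \ref{L:A} is a version of the familiar $L\log L$ estimate along
a spine \cite{LPP,LRS09}. Lemma \ref{L:transfer} is a superprocess analogue of the
principle of Harris and Roberts \cite{HR} that almost sure behavior of the spine is
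shared by most of the population. What is new, to our knowledge, is the
supermartingale argument of Lemma \ref{L:lower} and its combination with Rota's
martingale.

Section \ref{S2} describes the model and states the results. Section \ref{S3}
contains three lemmas on the $h$-transformed motion. In Section \ref{S4} we prove
the basic Laplace inequality and deduce the $L^1$-convergence of the additive
martingale. The strong law is proved in Section \ref{S5}, and Section \ref{S6}
gives two examples.

We write $a\wedge b:=\min\{a,b\}$, $\log^+x:=\max\{\log x,0\}$ and
$\la f,\nu\ra:=\int f\,d\nu$. A probability measure and its expectation are denoted
by the same symbol.

\section{Preliminary}\label{S2}

\subsection{Spatial process}

The setting is that of \cite{CRY}. Let $E$ be a locally compact separable metric
space and $m$ a $\sigma$-finite Radon measure on $E$ with full support. We write
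$\B^+_b(E)$ for the bounded nonnegative Borel functions and $C_c(E)$ for the
continuous functions with compact support. Let $(\xi,\Pi_x)$ be an $m$-symmetric
Hunt process on $E$, with semigroup $P_t$ and Dirichlet form
$(\mathcal E,D(\mathcal E))$. All functions vanish at the cemetery point. For each
$t>0$, $P_t$ is assumed to have a density $p(t,x,y)$ with respect to $m$ that is
positive, symmetric and continuous in $(x,y)$.

\subsection{Superprocesses}

Consider the branching mechanism
$$
\psi_\beta(x,\lambda)=-\beta(x)\lambda+\alpha(x)\lambda^2
+\int_{(0,\infty)}\big(e^{-\lambda y}-1+\lambda y\big)\pi(x,dy),
$$
where $\beta$ is bounded and Borel, $\alpha\in\B^+_b(E)$, and the kernel $\pi$
satisfies $\sup_x\int(y\wedge y^2)\pi(x,dy)<\infty$. Let $\mf$ be the space of
finite measures on $E$ with the weak topology. The $(\xi,\psi_\beta)$-superprocess
$(\Omega,\F_t,X_t,\p_\mu)$ is the right continuous Markov process in $\mf$ such
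that, for $f\in\B^+_b(E)$ and $s\le t$,
\begin{equation}\label{laplace}
\p_\mu\big[e^{-\la f,X_t\ra}\mid\F_s\big]=e^{-\la u_f(t-s,\cdot),X_s\ra}.
\end{equation}
Here $u_f$ is the unique nonnegative solution, bounded on each $[0,T]\times E$, of
\begin{equation}\label{loglaplace}
u_f(t,x)=P_tf(x)-\int_0^tP_r\big[\psi_\beta(\cdot,u_f(t-r,\cdot))\big](x)\,dr .
\end{equation}
For every Borel $f\ge0$,
\begin{equation}\label{mean}
\p_\mu\big[\la f,X_t\ra\mid\F_s\big]=\la P^\beta_{t-s}f,X_s\ra,
\quad\text{where }
P^\beta_tf(x):=\Pi_x\big[e^{\int_0^t\beta(\xi_r)dr}f(\xi_t)\big].
\end{equation}
These standard facts (see \cite{D93,Li}) are all that we use about $X$.

\subsection{Assumptions and main results}

The semigroup $P^\beta_t$ is $m$-symmetric and is associated with the form
$\mathcal E^{(\beta)}(u,u):=\mathcal E(u,u)-\la\beta u^2,m\ra$. Put
$$
\lambda_1:=\inf\big\{\mathcal E^{(\beta)}(u,u):\ u\in D(\mathcal E),\
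\la u^2,m\ra=1\big\}.
$$

\noindent{\bf Assumption A.} $\lambda_1<0$, and the infimum is attained at a
positive continuous function $h$.

\medskip

Thus $\tm:=h^2m$ is a probability measure. The function $h$ need not be bounded. It
satisfies
\begin{equation}\label{eigen}
e^{\lambda_1t}P^\beta_th(x)=h(x)\qquad\text{for all }t\ge0,\ x\in E.
\end{equation}
Indeed, a minimizer is an eigenfunction, so \eqref{eigen} holds $m$-a.e. for each
$t$. Since $P^\beta_t(x,\cdot)\ll m$, the semigroup property shows that
$h_*:=e^{\lambda_1t}P^\beta_th$ does not depend on $t>0$. Letting $t\downarrow0$,
Fatou's lemma gives $h_*\ge h$. Conversely,
$P_th\le e^{(\|\beta\|_\infty-\lambda_1)t}h$ holds $m$-a.e., hence everywhere
because $P_th$ is lower semicontinuous. So $h_*\le e^{2\|\beta\|_\infty t}h$ for
every $t>0$, and $h_*=h$.

\medskip

\noindent{\bf Assumption B} ($L\log L$ condition){\bf.}
$\displaystyle\int_E\int_{(1,\infty)}y\log^+\big(yh(x)\big)\,\pi(x,dy)\,\tm(dx)<\infty$.

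\medskip

Let $\mh:=\{\mu\in\mf:\la h,\mu\ra<\infty\}$. By \eqref{mean} and \eqref{eigen},
$$
W^h_t(X):=e^{\lambda_1t}\la h,X_t\ra
$$
is a nonnegative $\p_\mu$-martingale for each $\mu\in\mh$. Let $W^h_\infty(X)$ be
its almost sure limit along rational times. The case $f=h$ of Theorem \ref{T:slln}
shows that this is also the limit along real times.

\begin{theorem}\label{T:mart}
Under Assumptions A and B, for every $\mu\in\mh$ the martingale $W^h_t(X)$ is
uniformly integrable and $\p_\mu[W^h_\infty(X)]=\la h,\mu\ra$.
\end{theorem}

\begin{theorem}[Strong law of large numbers]\label{T:slln}
Under Assumptions A and B, there is an event $\Omega_0$, with $\p_\mu(\Omega_0)=1$
for all $\mu\in\mh$, on which
\begin{equation}\label{slln}
\lim_{t\to\infty}e^{\lambda_1t}\la f,X_t\ra=W^h_\infty(X)\int_Efh\,dm
\end{equation}
simultaneously for all nonnegative Borel functions $f$ that are continuous
$m$-a.e. and have $f/h$ bounded. For such $f$ and every $\mu\in\mh$, \eqref{slln}
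also holds in $L^1(\p_\mu)$.
\end{theorem}

\begin{remark}
The main result of \cite{CRY}, Theorem 2.13 there, has the same conclusion under
Assumptions 1--6 of that paper. Its Assumption 2 is Assumption A. Its Assumption
4(i) implies Assumption B, since the function $\log^*$ used there dominates
$\log^+$. So Theorem \ref{T:slln} contains that result. We do not need Assumption 1
(a martingale function and Kuznetsov measures), Assumption 3 (spectral gap),
Assumption 4(ii) (a further moment condition), Assumption 5 (strong law for the
skeleton) or Assumption 6 (uniform convergence $P^h_tf\to f$ as $t\to0$ for
continuous $f$ vanishing at infinity). Nor do we need the condition
$\la\log^+h,\tm\ra<\infty$, which is part of Assumption 4(i).
\end{remark}

\section{Change of measures}\label{S3}

In Sections \ref{S3}--\ref{S5}, Assumptions A and B are in force and $\mu\in\mh$.

By \eqref{eigen}, $e^{\lambda_1t+\int_0^t\beta(\xi_r)dr}h(\xi_t)/h(x)$ is a
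$\Pi_x$-martingale with mean one. Doob's transform (see \cite[\S62]{Sharpe})
therefore gives probability measures $\Pi^h_x$ on the right continuous paths
$[0,\infty)\to E$, under which the coordinate process $\xi$ is Markov and
\begin{equation}\label{htransform}
\Pi^h_x[F]=\frac{e^{\lambda_1t}}{h(x)}\,
\Pi_x\big[e^{\int_0^t\beta(\xi_r)dr}h(\xi_t)F\big]
\end{equation}
for every $\sigma(\xi_r:r\le t)$-measurable $F\ge0$. Its semigroup
$P^h_t\phi=e^{\lambda_1t}h^{-1}P^\beta_t(h\phi)$ is conservative and
$\tm$-symmetric, so $\xi$ is stationary under $\Pi^h_{\tm}:=\int\Pi^h_x\,\tm(dx)$.
Since $p>0$ and $\beta$ is bounded, $P^h_t(x,\cdot)$ is equivalent to $\tm$ for all
$t>0$ and $x\in E$. We write $\Pi_{s,x}$ and $\Pi^h_{s,x}$ for the laws of the
motions started from $x$ at time $s$, and set $\HH^s:=\sigma(\xi_r:r\ge s)$.

Define
$$
Y_t(dx):=e^{\lambda_1t}h(x)X_t(dx),\qquad W_t:=Y_t(E)=W^h_t(X),\qquad
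W_\infty:=W^h_\infty(X).
$$
In this notation \eqref{mean} reads
\begin{equation}\label{meanY}
\p_\mu\big[\la\phi,Y_t\ra\mid\F_s\big]=\la P^h_{t-s}\phi,Y_s\ra,
\qquad\phi\in\B^+_b(E).
\end{equation}

\begin{lemma}\label{L:rota}
For $g\in\B^+_b(E)$ and $\delta>0$, we have
$P^h_{n\delta}g(\xi_{n\delta})\to\la g,\tm\ra$ as $n\to\infty$,
$\Pi^h_{\tm}$-a.s.
\end{lemma}

\begin{proof}
Let $F$ be bounded and $\HH^t$-measurable, and put $\varphi(x):=\Pi^h_{t,x}[F]$. By
the Markov property and symmetry,
$$
\Pi^h_{\tm}[g(\xi_0)F]=\la gP^h_t\varphi,\tm\ra=\la\varphi P^h_tg,\tm\ra
=\Pi^h_{\tm}[P^h_tg(\xi_t)F].
$$
Thus $P^h_tg(\xi_t)=\Pi^h_{\tm}[g(\xi_0)\mid\HH^t]$ is a reverse martingale, and it
converges almost surely along $t=n\delta$.

To identify the limit, note that $P^h_\delta=(P^h_{\delta/2})^2$ is self-adjoint on
$L^2(\tm)$ with spectrum in $[0,1]$. By the spectral theorem, $P^h_{n\delta}g$
converges in $L^2(\tm)$ to some $g_*$ with $P^h_\delta g_*=g_*$. Then
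$\Pi^h_{\tm}[(g_*(\xi_\delta)-g_*(\xi_0))^2]=0$. The law of $(\xi_0,\xi_\delta)$ is
equivalent to $\tm\otimes\tm$, so $g_*$ is a.e. equal to a constant, which must be
$\la g,\tm\ra$. Since $\xi_{n\delta}$ has law $\tm$, the lemma follows.
\end{proof}

Write the branching mechanism as
$\psi_\beta(x,\lambda)=\lambda\big(k(x,\lambda)-\beta(x)\big)$, where
$$
k(x,\lambda):=\alpha(x)\lambda+\int_{(0,\infty)}\int_0^y(1-e^{-\lambda z})\,dz\,
\pi(x,dy).
$$
The function $k$ is nonnegative and nondecreasing in $\lambda$, and for some
constant $K$,
\begin{equation}\label{kbound}
k(x,\lambda)\le K\lambda+\int_{(1,\infty)}y\,(1\wedge\lambda y)\,\pi(x,dy).
\end{equation}
With $a:=-\lambda_1/2>0$, set
$$
A_{s,t}:=\int_s^tk\big(\xi_r,e^{-ar}h(\xi_r)\big)\,dr,\qquad A_s:=A_{s,\infty}.
$$
The next lemma is the only place where Assumption B is used.

\begin{lemma}\label{L:A}
$\Pi^h_{\tm}$-a.s., $A_0<\infty$, and hence $A_s\to0$ as $s\to\infty$.
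\end{lemma}

\begin{proof}
We treat the two terms of \eqref{kbound} separately. Since
$\int_0^\infty(1\wedge e^{-ar}z)\,dr\le a^{-1}(1+\log^+z)$, stationarity shows that
the contribution of the second term has expectation at most
$$
\frac1a\int_E\int_{(1,\infty)}y\big(1+\log^+(yh(x))\big)\pi(x,dy)\,\tm(dx)<\infty .
$$
It remains to show that $\int_0^\infty e^{-ar}h(\xi_r)\,dr<\infty$, which is obvious
if $h$ is bounded. In general, the symmetry of $P^\beta_r$ gives
\begin{equation}\label{ratio}
\Pi^h_{\tm}\Big[\frac{h(\xi_r)}{h(\xi_0)}\Big]
=e^{\lambda_1r}\la P^\beta_r(h^2),m\ra
=e^{\lambda_1r}\la P^\beta_r1,\tm\ra\le e^{\|\beta\|_\infty r}.
\end{equation}
So the variables $R_n:=h(\xi_n)^{-1}\int_n^{n+1}h(\xi_r)\,dr$ have a common finite
mean, and $\sum_ne^{-an/2}R_n<\infty$ a.s. The variable
$\log h(\xi_1)-\log h(\xi_0)$ has a symmetric law, so it is integrable by
\eqref{ratio}. Birkhoff's ergodic theorem, applied to the increments of
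$\log h(\xi_n)$, shows that $n^{-1}\log h(\xi_n)$ converges a.s. The limit is $0$,
because the law of $\xi_n$ does not depend on $n$. Therefore
$$
\int_0^\infty e^{-ar}h(\xi_r)\,dr\le
\Big(\sup_{n\ge0}e^{-an/2}h(\xi_n)\Big)\sum_{n\ge0}e^{-an/2}R_n<\infty
\quad\text{a.s.}\qedhere
$$
\end{proof}

The third lemma passes from the motion to the superprocess.

\begin{lemma}\label{L:transfer}
Let $\delta>0$, and let $H_n\ge0$, $n\ge1$, be uniformly bounded, with $H_n$
measurable with respect to $\HH^{n\delta}$. If $H_n\to0$ $\Pi^h_{\tm}$-a.s., then
$$
\big\la\Pi^h_{n\delta,\cdot}[H_n],Y_{n\delta}\big\ra\to0
\qquad\p_\mu\text{-a.s. and in }L^1(\p_\mu).
$$
\end{lemma}

\begin{proof}
Replacing $H_n$ by $\sup_{j\ge n}H_j$, we may assume that $H_n$ decreases in $n$.
The functions $f_n(x):=\Pi^h_{n\delta,x}[H_n]$ then satisfy
$P^h_\delta f_{n+1}\le f_n$. By \eqref{meanY}, $\la f_n,Y_{n\delta}\ra$ is a
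nonnegative supermartingale with mean $\int_E\Pi^h_x[H_n]h(x)\mu(dx)$. The event
$\{H_n\to0\}$ belongs to $\HH^\delta$ and $P^h_\delta(x,\cdot)\ll\tm$, so this event
has $\Pi^h_x$-probability one for every $x$. Hence the mean tends to $0$, and so
does the supermartingale.
\end{proof}

\section{Martingale convergence of $W^h_t(X)$}\label{S4}

Both theorems rest on the following inequality.

\begin{lemma}\label{L:laplace}
Let $0\le s\le t$ and $0<\theta\le e^{as}$, and let $\phi:E\to[0,1]$ be Borel. Then
$$
\p_\mu\big[e^{-\theta\la\phi,Y_t\ra}\mid\F_s\big]\le
\exp\Big(-\theta\big\la\Pi^h_{s,\cdot}[e^{-A_{s,t}}\phi(\xi_t)],Y_s\big\ra\Big).
$$
\end{lemma}

\begin{proof}
Put $f:=\theta e^{\lambda_1t}h\phi$ and $f_N:=f\wedge N$, and let $u:=u_{f_N}$. We
may read \eqref{loglaplace} as a linear equation for $u$ with the potential
$\beta(x)-k(x,u(r,x))$, which is bounded on $[0,t]\times E$ by \eqref{kbound}. The
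Feynman--Kac formula gives, for $0\le q\le t$,
\begin{equation}\label{FK}
u(t-q,x)=\Pi_{q,x}\Big[\exp\Big(\int_q^t
\big(\beta(\xi_r)-k(\xi_r,u(t-r,\xi_r))\big)dr\Big)f_N(\xi_t)\Big].
\end{equation}
As $k\ge0$, this and \eqref{eigen} show that for $r\in[s,t]$,
$$
u(t-r,\cdot)\le P^\beta_{t-r}f\le\theta e^{\lambda_1r}h\le e^{-ar}h .
$$
Insert this bound in \eqref{FK} with $q=s$. Since $k$ is nondecreasing in its second
argument,
$$
u(t-s,x)\ge\Pi_{s,x}\big[e^{\int_s^t\beta(\xi_r)dr-A_{s,t}}f_N(\xi_t)\big].
$$
By \eqref{htransform}, as $N\to\infty$ the right side increases to
$\theta e^{\lambda_1s}h(x)\,\Pi^h_{s,x}[e^{-A_{s,t}}\phi(\xi_t)]$. To finish, use
$\theta\la\phi,Y_t\ra\ge\la f_N,X_t\ra$, apply \eqref{laplace} to $f_N$, and let
$N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mart}]
Apply Lemma \ref{L:laplace} with $\theta=1$, $\phi=1$ and $s=n$, and let
$t\to\infty$ through the integers. Together with Jensen's inequality, this gives
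$$
\p_\mu[W_\infty\mid\F_n]\ge-\log\p_\mu[e^{-W_\infty}\mid\F_n]
\ge W_n-\big\la\Pi^h_{n,\cdot}[1-e^{-A_n}],Y_n\big\ra .
$$
By Lemmas \ref{L:A} and \ref{L:transfer}, the last term tends to $0$ in
$L^1(\p_\mu)$. Hence $\p_\mu[W_\infty]\ge\la h,\mu\ra=\p_\mu[W_t]$ for every $t$.
Fatou's lemma gives $\p_\mu[W_\infty\mid\F_t]\le W_t$. So
$\p_\mu[W_\infty\mid\F_t]=W_t$ for every $t$, which proves the theorem.
\end{proof}

\section{Strong law of large numbers}\label{S5}

\begin{lemma}\label{L:lower}
If $\phi\in C_c(E)$ and $0\le\phi\le1$, then
\begin{equation}\label{lower}
\liminf_{t\to\infty}\la\phi,Y_t\ra\ge\la\phi,\tm\ra W_\infty
\qquad\p_\mu\text{-a.s.}
\end{equation}
\end{lemma}

\begin{proof}
Fix a rational $\delta>0$, and for $n\ge1$ set
$$
s_n:=n\delta,\qquad I_n:=[2s_n,2s_{n+1}),\qquad\theta_n:=e^{as_n}.
$$
For $s_n\le t<2s_{n+1}$ define
$$
v^n_t(x):=\Pi^h_{t,x}\Big[e^{-A_t}\inf_{r\in I_n,\ r\ge t}\phi(\xi_r)\Big]\in[0,1].
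$$
The infimum is measurable, since by right continuity it may be taken over rational
$r$. It is nondecreasing in $t$, so the Markov property gives
$$
\Pi^h_{t,x}\big[e^{-A_{t,t'}}v^n_{t'}(\xi_{t'})\big]\ge v^n_t(x),
\qquad s_n\le t\le t'<2s_{n+1}.
$$
By Lemma \ref{L:laplace}, it follows that
$$
\exp\Big(\theta_n\la v^n_{s_n},Y_{s_n}\ra-\theta_n\la v^n_t,Y_t\ra\Big),
\qquad s_n\le t<2s_{n+1},
$$
is a nonnegative supermartingale with initial value $1$. By the maximal inequality,
its supremum over rational times exceeds $e^n$ with probability at most $e^{-n}$.
For $t\in I_n$ we have $v^n_t\le\phi$, and $t\mapsto\la\phi,Y_t\ra$ is right
continuous because $\phi h\in C_c(E)$. So the Borel--Cantelli lemma shows that,
$\p_\mu$-a.s., for all large $n$,
\begin{equation}\label{window}
\inf_{t\in I_n}\la\phi,Y_t\ra\ge\la v^n_{s_n},Y_{s_n}\ra-n/\theta_n .
\end{equation}

To bound the right side, let
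$$
g_\delta(x):=\Pi^h_x\Big[\inf_{0\le r<2\delta}\phi(\xi_r)\Big],\qquad
H_n:=\big|P^h_{s_n}g_\delta(\xi_{s_n})-\la g_\delta,\tm\ra\big|+1-e^{-A_{s_n}} .
$$
The interval $I_n$ begins $s_n$ units of time after $s_n$, so
$\Pi^h_{s_n,x}[\inf_{r\in I_n}\phi(\xi_r)]=P^h_{s_n}g_\delta(x)$. Consequently
$$
v^n_{s_n}(x)\ge P^h_{s_n}g_\delta(x)-\Pi^h_{s_n,x}[1-e^{-A_{s_n}}]
\ge\la g_\delta,\tm\ra-\Pi^h_{s_n,x}[H_n].
$$
By Lemmas \ref{L:rota} and \ref{L:A}, $H_n\to0$ $\Pi^h_{\tm}$-a.s. Lemma
\ref{L:transfer} and \eqref{window} now give
$$
\liminf_{t\to\infty}\la\phi,Y_t\ra\ge\la g_\delta,\tm\ra W_\infty
\qquad\p_\mu\text{-a.s.}
$$
Finally, $g_\delta\uparrow\phi$ as $\delta\downarrow0$, by the right continuity of
$\xi$. This proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:slln}]
Since $E$ is locally compact and separable, there is a countable family
$\mathcal C$ of $[0,1]$-valued functions in $C_c(E)$ such that the indicator of each
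open set is an increasing limit of members of $\mathcal C$. Let $\Omega_0$ be the
event that $X$ is right continuous, that $W_t$ has a finite limit $W_\infty$ along
rational times, and that the inequality \eqref{lower} holds for every
$\phi\in\mathcal C$. This event does not depend on $\mu$, and by Lemma
\ref{L:lower} it has $\p_\mu$-probability one for every $\mu\in\mh$.

On $\Omega_0$, $W_t=\sup_{\phi\in\mathcal C}\la\phi,Y_t\ra$ is a supremum of right
continuous functions of $t$, so $W_t\le\liminf_{r\downarrow t,\,r\in\Q}W_r$. Hence,
on $\Omega_0$,
$$
\limsup_{t\to\infty}Y_t(E)\le W_\infty
\qquad\text{and}\qquad
\liminf_{t\to\infty}Y_t(G)\ge W_\infty\,\tm(G)\quad\text{for every open }G\subset E.
$$
By the portmanteau theorem, $Y_t\to W_\infty\tm$ weakly, and
$\la\phi,Y_t\ra\to W_\infty\la\phi,\tm\ra$ for every bounded Borel $\phi$ that is
continuous $\tm$-a.e. As $h$ is positive and continuous, we may take $\phi=f/h$,
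and this is \eqref{slln}. Moreover $0\le\la f/h,Y_t\ra\le\|f/h\|_\infty W_t$, so
these variables are uniformly integrable by Theorem \ref{T:mart}. The convergence
therefore holds in $L^1(\p_\mu)$ too.
\end{proof}

\section{Examples}\label{S6}

When $h$ is bounded, Assumption B follows from
\begin{equation}\label{uniform}
\sup_{x\in E}\int_{(1,\infty)}y\log y\,\pi(x,dy)<\infty .
\end{equation}

\begin{example}
Let $\xi$ be a symmetric stable-like process on $\R^d$, and let $\beta$ be bounded
with compact support and such that $\lambda_1<0$. It is shown in
\cite[Example 8.5]{CRY} that Assumption A holds with a bounded $h$. So Theorem
\ref{T:slln} applies under \eqref{uniform} alone. The strong law obtained in that
example required a uniform second moment for $\pi$ and a lower bound of Grey's type
on $\psi_\beta$.
\end{example}

\begin{example}
Let $\xi$ be the diffusion on $\R$ with generator
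$\frac12\frac{d^2}{dx^2}-\frac{x}{1+x^2}\frac{d}{dx}$. It is conservative, it is
symmetric with respect to the standard Cauchy distribution $m$, and it has a
positive continuous transition density. Take $\beta\equiv b>0$. Then Assumption A
holds with $h\equiv1$ and $\lambda_1=-b$. Under \eqref{uniform}, Theorem
\ref{T:slln} shows that $e^{-bt}X_t\to W^h_\infty(X)\,m$ weakly, almost surely.

There is no spectral gap in this example. If $u\ne0$ is smooth and odd with compact
support in $\R\setminus\{0\}$, then $u_R(x):=u(x/R)$ is orthogonal to $h$, while
$\mathcal E(u_R,u_R)/\la u_R^2,m\ra=O(R^{-2})$ as $R\to\infty$.
\end{example}

\end{document}
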